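\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{PSL_2(\mathbb{R})}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Orderable hyperbolic 3-manifolds with prescribed $\tG$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every closed oriented 3-manifold is homology cobordant to infinitely many hyperbolic 3-manifolds that have exactly the same $PSL_2(\R)$ and $\tG$ representations as it does, carry taut foliations, and have left-orderable fundamental groups.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the terminology. A nontrivial group is \emph{left-orderable} if it has a total order preserved by left multiplication. An \emph{L-space} is a rational homology 3-sphere $Y$ for which $\widehat{HF}(Y)$ has rank $|H_1(Y;\Z)|$. A manifold with a co-orientable taut foliation is not an L-space \cite{OS,Bowden,KR}. For irreducible rational homology spheres, the L-space conjecture (see \cite{BGW,Dunfield}) predicts that having such a foliation, having a left-orderable fundamental group, and not being an L-space are equivalent.

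A standard source of left orders is the action of $\tG$ on the line. See Culler--Dunfield \cite{CuD}, and more recently Dunfield--Rasmussen \cite{DR} and Wang \cite{Wang}. Gao \cite{Gao} showed that this source can fail. For $n\ll0$, the $(1,n)$ fillings of the census manifold $m137$ are hyperbolic integral homology spheres that are not L-spaces and have no nontrivial $\tG$ representation. Gao's proof rests on a computer calculation for this one manifold. The examples have bounded volume and two-generator groups, and they bound contractible 4-manifolds. Dunfield \cite{Dunfield} later studied the representations of some 300{,}000 rational homology spheres numerically, all of volume less than $9$.

Gao's theorem says that certain hyperbolic non L-spaces have the same $\tG$ representations as $S^3$. We show that $S^3$ can be replaced by any closed oriented 3-manifold, and that all three conditions of the L-space conjecture can be arranged. Given a peripheral basis $\mu,\lambda$ of a manifold $\M$ with torus boundary, write $\M(1,n)$ for the filling along $\mu\lambda^n$.

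\begin{theorem}\label{main}
Let $N$ be a closed connected oriented $3$-manifold and let $k>0$. There is a one-cusped hyperbolic manifold $\M$ such that, for all $|n|\gg0$, the filling $Y=\M(1,n)$ is hyperbolic, is homology cobordant to $N$, and has the following properties.
\begin{itemize}
\item[a)] There is a degree one map $f\colon Y\to N$ that induces an isomorphism on integral homology and a bijection
\[ \Hom(\pi_1(N),G)\longrightarrow \Hom(\pi_1(Y),G) \]
for $G=PSL_2(\R)$, $SL_2(\R)$ and $\tG$.
\item[b)] $Y$ has a co-orientable taut foliation, and so is not an L-space.
\item[c)] $\pi_1(Y)$ is left-orderable.
\item[d)] $Y$ is Haken, and its volume and the rank of $\pi_1(Y)$ exceed $k$.
\end{itemize}
\end{theorem}

Since $\tG$ is torsion-free, a connected sum of spherical space forms has no nontrivial $\tG$ representation. Taking $N$ to be $S^3$, a sum of copies of the Poincar\'e sphere with either orientation, or a sum of lens spaces gives the following.

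\begin{corollary}
Consider the hyperbolic rational homology spheres that have a co-orientable taut foliation and a left-orderable group, but no nontrivial $\tG$ representation. Every finite abelian group is the first homology of such manifolds. Every even integer is the Heegaard Floer $d$-invariant of integral homology spheres among them, so these lie in infinitely many homology cobordism classes. In each case there are examples of arbitrarily large volume and Heegaard genus.
\end{corollary}

We do not compute how large $|n|$ must be in Theorem \ref{main}. For Gao's own family we find the exact range.

\begin{theorem}\label{sharp}
In the peripheral basis of \cite{Gao}, the group $\pi_1(m137(1,n))$ has no nontrivial $\tG$ representation if and only if $n\le-3$.
\end{theorem}

That $N$ is homology cobordant to a hyperbolic manifold is a theorem of Myers \cite{Myers83}, and Ruberman \cite{Ruberman} obtained a degree one map as well. The point of Theorem \ref{main} is that this can be done without creating any new real representation.

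Section \ref{sec:M} constructs $\M$. Just as $m137$ is the exterior of a knot in $S^1\times S^2$ meeting a sphere three times, $\M$ is the exterior of such a knot $K$ in $N\#(S^1\times S^2)$. Part of $K$ is a fixed tangle, a symmetric union in the style of Kinoshita--Terasaka \cite{KT} built from the figure-eight knot. The rest of $K$ is chosen to make $\M$ hyperbolic.

In Section \ref{sec:reps} we show that every $PSL_2(\R)$ representation of $\pi_1(\M(1,n))$ kills the meridian $\lambda$ of $K$. As in \cite{Gao}, the argument is divided according to the trace of $\lambda$. The fixed tangle handles $\tr^2\lambda<5$, whatever the rest of $K$ is. The root of unity phenomenon of Cooper, Culler, Gillet, Long and Shalen \cite{CCGLS} handles $\tr^2\lambda\ge5$ once $|n|$ is large. That section ends with the proof of Theorem \ref{sharp}.

Section \ref{sec:fol} obtains the foliations by Gabai's methods and completes the proof of Theorem \ref{main}.

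\section{Hyperbolic fillings}\label{sec:M}

Let $H$ be the exterior of a trivial two-string tangle in a ball $B^3$. It is a handlebody, and $\pi_1(H)$ is free on meridians $p,q$ of the two strings. Put
\begin{equation}\label{words}
w=pq^{-1}p^{-1}q,\qquad r=r(p,q)=wpw^{-1},\qquad y=pq^{-1}pqp^{-1}.
\end{equation}
On the four-holed sphere $H\cap\partial B^3$, consider systems of four simple based loops in cyclic order, one around each hole and disjoint away from the base point. The standard system represents $(p^{-1},p,q^{-1},q)$. The braid generator $\sigma_i$ produces a new system by replacing the entries $(a,b)$ in positions $i,i+1$ with $(aba^{-1},a)$. We have
\begin{align*}
(p^{-1},p,q^{-1},q)&\xrightarrow{\ \sigma_2^2\ }(p^{-1},y,pq^{-1}p^{-1},q)\\
&\xrightarrow{\sigma_1^{-1}}(y,r^{-1},pq^{-1}p^{-1},q)
\xrightarrow{\ \sigma_2\ }(y,\ast,r^{-1},q).
\end{align*}
Divide $\partial B^3$ by a circle through the base point into a disc $D'$ containing the first two loops of the last system and a disc $D$ containing the other two. Each string has one end in $D$ and one in $D'$. The group of the pair of pants $Q=D\cap H$ is generated by $r$ and $q$.

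For $j\neq0$ the word $r^j=wp^jw^{-1}$ is reduced, has length at least $9$, begins with $p$ and ends with $p^{-1}$. So there is no cancellation in an alternating product of powers of $r$ and $q$. Hence $\pi_1(Q)$ injects into $\pi_1(H)$, and $y\notin\pi_1(Q)$.

Double the ball and the tangle along $D$. The result is a two-string tangle in a ball, with exterior $E=H\cup_Q\bar H$. Using bars for the mirror copy,
\begin{equation}\label{piE}
\pi_1(E)=\pi_1(H)*_{\pi_1(Q)}\pi_1(\bar H)
=\langle p,\bar p,q\mid r(p,q)=r(\bar p,q)\rangle .
\end{equation}
Take an arc across $D'$ that starts at the base point and runs between the first two loops, and let $c$ be its double. The curve $c$ lies on the boundary of the doubled ball and separates the ends of one string from the ends of the other. Suitably oriented, it is freely homotopic to $y\bar y^{-1}$. Both $y$ and $\bar y$ are conjugate to $r$, so
\begin{equation}\label{comm}
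c=y\bar y^{-1}=[y,g]\quad\text{for some } g\in\pi_1(E).
\end{equation}

Attach a 2-handle to the doubled ball along $c$, and regard its cocore as a third string. We obtain a three-string tangle in $S^2\times[0,1]$ whose exterior is still $E$. One string has both ends on $S_0=S^2\times\{0\}$, one has both ends on $S_1=S^2\times\{1\}$, and the third joins $S_0$ to $S_1$. Their meridians are $p$, $q$ and $c$.

Let $N^\circ$ be $N$ minus two open balls, and glue in $S^2\times[0,1]$ to form $N\#(S^1\times S^2)$. Choose three disjoint arcs in $N^\circ$, each from $S_0$ to $S_1$, that join the three strings into a single knot $K$. Myers \cite[Theorem 1.1]{Myers93} proved that a nonempty proper 1-manifold in a compact connected orientable 3-manifold, meeting each boundary sphere at least twice, is homotopic rel boundary to one with \emph{excellent} exterior. Such an exterior is irreducible and has incompressible boundary, and all its incompressible annuli and tori are boundary parallel. We choose the three arcs so that their exterior $E'$ in $N^\circ$ is excellent.

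Let $\M_N$ be the exterior of $K$. It is the union of $E$ and $E'$ along the two pairs of pants $P_i=S_i\cap\M_N$. Following \cite{Gao}, we write $\lambda$ for the meridian of $K$, which by \eqref{comm} is the homological longitude of $\M_N$. We write $\mu$ for a parallel of $K$. Each of $p,\bar p,q,y,c$ is conjugate to $\lambda^{\pm1}$ in $\pi_1(\M_N)$.

\begin{lemma}\label{cob}
For every $n$, the manifold $Y=\M_N(1,n)$ is homology cobordant to $N$. There is a degree one map $Y\to N$ that induces an isomorphism on homology and an isomorphism $\pi_1(Y)/\langle\!\langle\lambda\rangle\!\rangle\to\pi_1(N)$.
\end{lemma}

\begin{proof}
Attach to $N\times[0,1]$ a 1-handle, and then a 2-handle along $K$ with framing $\mu\lambda^n$. This gives a cobordism $W$ from $N$ to $Y$. Two of the three strings can be homotoped into $S_0$ and $S_1$, so $K$ is homotopic to a loop that passes over the 1-handle exactly once. Thus $W$ deformation retracts to $N$, and by duality $H_*(W,Y)=0$. Restrict the retraction to $Y$. Both $\pi_1(Y)/\langle\!\langle\lambda\rangle\!\rangle$ and $\pi_1(W)$ equal $\pi_1(\M_N)/\langle\!\langle\mu,\lambda\rangle\!\rangle$, which gives the last claim.
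\end{proof}

To prove that $\M_N$ is hyperbolic we need a simple criterion for annuli.

\begin{lemma}\label{annuli}
Let $X$ be a compact orientable irreducible $3$-manifold with connected boundary and no incompressible torus. Let $\gamma_1,\gamma_2,\gamma_3$ be disjoint simple closed curves in $\partial X$. Suppose that in $\pi_1(X)$ they are nontrivial, are not proper powers, and are pairwise non-conjugate up to inversion. Then a properly embedded annulus, each of whose boundary curves is isotopic in $\partial X$ to some $\gamma_i$, is boundary parallel.
\end{lemma}

\begin{proof}
The two boundary curves are homotopic in $X$, so they are isotopic to the same $\gamma_i$ and cobound an annulus in $\partial X$. Push the union of the two annuli into the interior of $X$. This torus is compressible, and it does not lie in a ball since it carries $\gamma_i$. So it bounds a solid torus, on the side away from $\partial X$. As $\gamma_i$ is neither trivial nor a proper power, it winds once around this solid torus. Hence the two annuli are parallel.
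\end{proof}

\begin{lemma}\label{hyp}
The interior of $\M_N$ has a complete hyperbolic metric of finite volume. Hence $\M_N(1,n)$ is hyperbolic for $|n|\gg0$.
\end{lemma}

\begin{proof}
We use a standard fact twice. Suppose two irreducible manifolds without incompressible tori are glued along incompressible pairs of pants. Then the union is irreducible. An incompressible torus in it, isotoped to meet the pants minimally, is cut into incompressible annuli. The boundary curves of these annuli are peripheral in the pants, and none of the annuli is parallel into the pants.

First consider $E=H\cup_Q\bar H$. Up to sign, the components of $\partial Q$ have classes $p$, $q$ and $q-p$ in $H_1(H)$. By Lemma \ref{annuli}, every annulus as above is parallel into $Q$. So $E$ is irreducible and has no incompressible torus.

Next, $p$ and $q$ form a basis of $H_1(E)$, while $c$ is null-homologous. Since $y\notin\pi_1(Q)$, the element $c=y\bar y^{-1}$ is cyclically reduced of length two in the amalgam \eqref{piE}. It is therefore nontrivial and not a proper power. Thus Lemma \ref{annuli} applies to $E$ and its three meridians. Also $P_0$ and $P_1$ are incompressible in $E$, because their boundary curves are essential. They are incompressible in $E'$ because $\partial E'$ is. So $\M_N$ is irreducible.

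Let $T$ be an incompressible torus in $\M_N$ meeting $P_0\cup P_1$ minimally. Each of the resulting annuli is boundary parallel in $E$ or $E'$. The genus two surfaces $\partial E$ and $\partial E'$ each consist of $P_0$, $P_1$ and three tubes around arcs of $K$. So each annulus is parallel to one of the six tubes, enlarged by collars in $P_0\cup P_1$. The regions of parallelism around a given tube are nested, and the innermost one ends on the curves of $T\cap(P_0\cup P_1)$ nearest to the ends of that tube. Hence the innermost regions around consecutive tubes match up. Together they form a collar of $\partial\M_N$ whose inner boundary lies in $T$. So $T$ is boundary parallel.

Finally, $\pi_1(\M_N)$ contains the genus two surface group $\pi_1(\partial E')$. The group of a Seifert fibered manifold with boundary is virtually the product of a free group and $\Z$, and has no such subgroup. The lemma now follows from Thurston's hyperbolization and hyperbolic Dehn filling theorems \cite{Thurston}.
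\end{proof}

\section{$\tG$ representations}\label{sec:reps}

The equation $r(p,q)=q$ is the relation of the figure-eight knot group. We chose this word for the following property.

\begin{lemma}\label{inj}
Let $p,\bar p,q\in SL_2(\R)$ have the same trace $s$, with $2\le s<\sqrt5$ and $q\neq I$. If $r(p,q)=r(\bar p,q)$, then $p=\bar p$.
\end{lemma}

\begin{proof}
Put $e=s^2-4\in[0,1)$. For matrices $a,b$ of trace $s$, let $v(a,b)=\tr(ab^{-1})-2$. Then $\tr[a,b]-2=v(v-e)$, so the pair $(a,b)$ is reducible over $\C$ if and only if $v(a,b)\in\{0,e\}$.

Write $v=v(p,q)$ and $r=r(p,q)$. We claim that
\begin{equation}\label{Phi}
v(r,q)=\Phi(v):=v\,\phi(v)^2,\qquad\text{where }\phi(v)=v^2+(1-e)(v+1).
\end{equation}
Both sides are polynomials in $s$ and $v$, so it is enough to check this for Riley's matrices \cite{Riley}
\[
p=\begin{pmatrix}\xi&1\\0&\xi^{-1}\end{pmatrix},\qquad
q=\begin{pmatrix}\xi&0\\-v&\xi^{-1}\end{pmatrix},\qquad \xi+\xi^{-1}=s.
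\]
With $u=\xi-(1+v)\xi^{-1}$, multiplication gives
\[
w=\begin{pmatrix}(1+v)^2-v\xi^2&u\\-vu&1-v\xi^{-2}\end{pmatrix},\qquad
wp-qw=\phi(v)\begin{pmatrix}0&1\\v&0\end{pmatrix}.
\]
Since $v(r,q)=-\det(r-q)=-\det(wp-qw)$, this proves \eqref{Phi}.

Now
\[ \Phi'(v)=\phi(v)\,\bigl(5v^2+3(1-e)v+(1-e)\bigr). \]
Both factors have negative discriminant, because $0<1-e\le1$. So $\Phi$ is strictly increasing on $\R$, and the hypothesis gives $v(\bar p,q)=v$. Note also that $\Phi(0)=0$ and $\Phi(e)=e$.

\subsubsection*{Case 1: $v\notin\{0,e\}$}
The pairs $(p,q)$ and $(\bar p,q)$ are irreducible with the same character, so some matrix in $SL_2(\C)$ conjugates one to the other. This matrix commutes with $q$ and with $r$. The pair $(r,q)$ is irreducible since $\Phi(v)\notin\{0,e\}$. So the matrix is central and $p=\bar p$.

\subsubsection*{Case 2: $v=e=0$}
Here $q$ is parabolic, while $p$ and $\bar p$ have trace $2$ and preserve its eigenline. So they commute with $q$, and $p=r=\bar p$.

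\subsubsection*{Case 3: $e>0$ and $v\in\{0,e\}$}
Conjugate so that $q$ is diagonal and acts by $\zeta\mapsto\tau\zeta$, where $\tau+\tau^{-1}=e+2$. Then each of $p,\bar p$ is upper or lower triangular. If $p$ is upper triangular, it acts by $\zeta\mapsto x+\sigma(\zeta-x)$ with $\sigma=\tau^{\pm1}$. Then $w$ is the translation by $(1-\sigma)(1-\tau^{-1})x$. So $r$ has the same diagonal as $p$, and its finite fixed point is $\kappa x$, where
\[
\kappa=1-e\ \text{ if }\sigma=\tau,\qquad
\kappa=1+(1-\tau^{-1})^2\ \text{ if }\sigma=\tau^{-1}.
\]
Thus the upper right entry of $r$ is $\kappa$ times that of $p$, and $\kappa\ne0$. The lower triangular case is the same with $\tau$ inverted. So $p$ has the diagonal of $r$, and each off-diagonal entry of $p$ is that of $r$ divided by a constant depending only on its position, on $q$ and on this diagonal. The same holds for $\bar p$, so $p=\bar p$.
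\end{proof}

\begin{lemma}\label{gap}
If $\rho\colon\pi_1(\M_N)\to PSL_2(\R)$ satisfies $\tr^2\rho(\lambda)<5$, then $\rho(\lambda)=1$.
\end{lemma}

\begin{proof}
If $a\in SL_2(\R)$ is the rotation matrix with angle $\theta$ and $b\in SL_2(\R)$ is arbitrary, then
\[ \tr[a,b]=2\cos^2\theta+\tr(bb^{T})\sin^2\theta\ge2. \]
So a commutator with an elliptic element is never elliptic. In \eqref{comm}, both $y$ and $c=[y,g]$ are conjugate to $\lambda^{\pm1}$. Hence $\rho(\lambda)$ is not elliptic.

Suppose $\rho(\lambda)\neq1$. Then $\rho(p),\rho(\bar p),\rho(q)$ lift to noncentral matrices with a common trace $s\in[2,\sqrt5)$. For these lifts the relation in \eqref{piE} holds up to sign, and so it holds exactly, because both sides have trace $s$. Lemma \ref{inj} gives $\rho(p)=\rho(\bar p)$. Then $\rho(y)=\rho(\bar y)$ and $\rho(c)=1$, a contradiction.
\end{proof}

The next lemma is a form of the root of unity theorem of \cite{CCGLS}. We include the $K$-theoretic argument from that paper, adapted to representations that need not lift to $SL_2(\C)$. A related bound for two-bridge knots appears in \cite{JT}.

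\begin{lemma}\label{slope}
Let $X$ be a compact orientable $3$-manifold whose boundary is a torus with basis $\mu,\lambda$. There is a constant $C$ with the following property. If $\rho\colon\pi_1(X)\to PSL_2(\C)$ sends $\lambda$ to $\zeta\mapsto l\zeta$ and $\mu$ to $\zeta\mapsto m\zeta$, and $|l|\ge2$, then $\bigl|\log|m|\bigr|\le C\log|l|$.
\end{lemma}

\begin{proof}
Embed $PSL_2(\C)$ in $SL_3(\C)$ by the adjoint representation, so that $\zeta\mapsto a\zeta$ becomes $\operatorname{diag}(a,1,a^{-1})$. The representations that send $\lambda$ and $\mu$ to such matrices form an affine algebraic set. It is enough to treat one of its finitely many irreducible components. Let $F$ be the function field of the component, so that $l,m\in F^\times$.

Pull back the Steinberg central extension of $SL(F)$ by the tautological representation $\pi_1(X)\to SL_3(F)$. This gives a class in $H^2(X;K_2(F))$. Its value on $\partial X$ is the commutator of lifts of the two diagonal matrices, which is $\{l,m\}\{l^{-1},m^{-1}\}=\{l,m\}^2$ by \cite[\S8]{Milnor}. Since $\partial X$ is null-homologous, $\{l,m\}^2=1$.

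Let $\nu$ be a discrete valuation of $\C(l,m)$, trivial on $\C$, with $\nu(l)=0$. Up to scaling it extends to a discrete valuation of the finitely generated extension $F$. The tame symbol \cite[\S11]{Milnor} sends $\{l,m\}$ to the residue of $l^{\nu(m)}$. Therefore
\begin{equation}\label{root}
\text{if $\nu(l)=0$ and $\nu(m)\neq0$, the residue of $l$ is a root of unity.}
\end{equation}

If $l$ and $m$ were algebraically independent, the $m$-adic valuation would contradict \eqref{root}. If both are constant, there is nothing to prove. Otherwise $\C(l,m)$ is the function field of a compact Riemann surface, and every value of $(l,m)$ on our component is attained at a point of this surface. Consider the compact subset where $2\le|l|\le\infty$. By \eqref{root}, every zero or pole of $m$ in this subset is a pole of $l$. So $\log|m|/\log|l|$ extends to a continuous real function on it, and is bounded.
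\end{proof}

We can now prove the representation-theoretic part of Theorem \ref{main}.

\begin{lemma}\label{reps}
For $|n|\gg0$, the map $\M_N(1,n)\to N$ of Lemma \ref{cob} has property \textup{(a)}.
\end{lemma}

\begin{proof}
By Lemma \ref{cob}, we must show that every representation $\rho$ of $\pi_1(\M_N(1,n))$ in $G$ kills $\lambda$. Take $|n|>C$, where $C$ is the constant of Lemma \ref{slope} for $\M_N$.

Let $G=PSL_2(\R)$ and suppose $\rho(\lambda)\ne1$. By Lemma \ref{gap} we may conjugate $\rho(\lambda)$ to $\zeta\mapsto l\zeta$ with $l>1$ and $l+l^{-1}+2\ge5$. Then $l>2$. The relation $\mu\lambda^n=1$ gives $m=l^{-n}$, so $|n|\le C$, a contradiction.

Now let $G$ be $SL_2(\R)$ or $\tG$. By the previous case $\rho(\lambda)$ is central, and hence so is $\rho(y)$. Then $\rho(c)=1$ by \eqref{comm}, so $\rho(\lambda)=1$.
\end{proof}

We end this section by returning to $m137$.

\begin{proof}[Proof of Theorem \ref{sharp}]
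We use two facts from \cite[Section 2]{Gao}. First, the traces of $\lambda$ under irreducible $SL_2(\R)$ representations of $\pi_1(m137)$ form the set $(-\infty,p_1]\cup(2,\infty)$, where $p_1<-2.9$. Second, for such a representation the eigenvalues $z$ of $\lambda$ and $m$ of $\mu$ on a common eigenvector satisfy
\begin{equation}\label{Apoly}
z^3Am^4-Bm^2-z^4A=0,
\end{equation}
where $A=(z-1)(z^2+z+1)^3$ and
\begin{multline*}
B=1+3z+2z^2+z^3-2z^4-4z^5-z^6-4z^7\\
-z^8-4z^9-2z^{10}+z^{11}+2z^{12}+3z^{13}+z^{14}.
\end{multline*}
Put $n'=-n$. When $m^2=z^{2n'}$, equation \eqref{Apoly} becomes
\[ F_{n'}(z):=-A\,(1-z^{4n'-1})-Bz^{2n'-4}=0. \]

\subsubsection*{Case 1: $n'\ge3$}
The group of the filling is perfect, so a nontrivial $\tG$ representation projects to an irreducible $SL_2(\R)$ representation. Choosing the eigenvector with $|z|<1$, we get a root of $F_{n'}$ in $(-0.4,0)\cup(0,1)$. We show that $F_{n'}$ is positive there.

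On $(-0.4,0)$ we have $-A>(3/4)^3>0.4$ and $B\le1+4|z|^3/(1-|z|)<1.5$. So $F_{n'}>0.4-1.5\cdot0.16>0$.

On $(0,1)$ we have $A<0$. So $F_{n'}>0$ where $B\le0$, and $F_{n'}\ge F_3$ where $B>0$. With $z=\exp(-\theta)$ and $T_j=2\cosh j\theta$,
\[ z^{-9}F_3=4+T_9+2T_8+2T_7-2T_6-3T_5-4T_4+3T_2+T_1. \]
This is an even power series in $\theta$ with constant term $4$. Its coefficient of $\theta^{2i}$ is positive for each $i\ge1$, because
\[
9^{2i}+2\cdot8^{2i}+2\cdot7^{2i}\ge307\cdot6^{2i-2}>211\cdot6^{2i-2}\ge2\cdot6^{2i}+3\cdot5^{2i}+4\cdot4^{2i}.
\]
Hence $F_3>0$.

\subsubsection*{Case 2: $n'\le2$}
We have $F_{n'}(1)=4$. As $z\to0^+$, we have $F_2=-z+O(z^2)$, and $F_{n'}\to-\infty$ for $n'\le1$. So $F_{n'}$ has a root $z\in(0,1)$. Take an irreducible $SL_2(\R)$ representation in which $\lambda$ has trace $z+z^{-1}$. Then $m$ is real. As a quadratic in $m^2$, equation \eqref{Apoly} has roots with product $-z<0$, so it has only one positive root. Thus $m^2=z^{2n'}$, and $\mu\lambda^n$ maps to $\pm I$. This gives a nontrivial $PSL_2(\R)$ representation of the group of the filling. It lifts to $\tG$ because the filling is an integral homology sphere.
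\end{proof}

\section{No L-space fillings}\label{sec:fol}

We use the following theorem of Gabai \cite[Theorems 4.2 and 5.1]{Gabai}. A connected taut sutured manifold $(X,\gamma)$ with $H_2(X,\gamma)\neq0$ has a co-oriented foliation that is tangent to $R(\gamma)$, is transverse to $\gamma$, and has no Reeb components on $\gamma$. Moreover, every leaf meets a closed transversal or a transverse arc with its ends on $R(\gamma)$.

We combine this with the familiar device of matching holonomies by infinite repetition, also due to Gabai \cite{Gabai92}. Our foliations are $C^0$, and their leaves can be made smooth by \cite{Calegari}.

\begin{lemma}\label{fol}
For every $n$, the manifold $\M_N(1,n)$ has a co-orientable taut foliation.
\end{lemma}

\begin{proof}
Let $P\times[0,1]$ be a product neighborhood of $P=P_0$ in $\M_N$, and let $X$ be the closure of its complement, which is connected. The knot $K$ crosses $S_0$ twice in one direction and once in the other. So we can number the components $c_1,c_2,c_3$ of $\partial P$ so that $\partial\M_N$ consists of the following annuli, in cyclic order:
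\[ c_1\times[0,1],\quad \gamma,\quad c_2\times[0,1],\quad A_-,\quad c_3\times[0,1],\quad A_+. \]
Here $\gamma$ joins $c_1\times1$ to $c_2\times0$, the annulus $A_-$ joins $c_2\times1$ to $c_3\times1$, and $A_+$ joins $c_3\times0$ to $c_1\times0$. Then $(X,\gamma)$ is a sutured manifold in which
\[ R_-=(P\times1)\cup A_-\qquad\text{and}\qquad R_+=(P\times0)\cup A_+ \]
are once-punctured tori.

This sutured manifold is taut. Indeed, $X$ is irreducible because $P$ is incompressible in $\M_N$. The core $\lambda$ of $\gamma$ bounds no disc, so $R_\pm$ are incompressible. Given a surface representing the nonzero class $[R_+]=[R_-]\in H_2(X,\gamma)$, cap off its boundary curves that are inessential in $\gamma$. Some component then has an odd number of boundary curves. It is not a disc, so it has negative Euler characteristic. Hence $R_\pm$ are norm minimizing.

Give $X$ a foliation from Gabai's theorem. On $\gamma$ it is the suspension of an increasing homeomorphism $g$ of the interval. All holonomies will be measured in the direction of $\lambda$. Write $*$ for the concatenation of homeomorphisms of adjacent intervals, and let
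\[ h=\mathrm{id}*g*\mathrm{id}*g*\cdots \]
on a sequence of intervals filling $[0,1)$, with $h(1)=1$. Then $\mathrm{id}*g*h$ is conjugate to $h$. Foliate $P\times[0,1]$ transversely to the intervals, with trivial holonomy around $c_1$ and holonomy $h$ around $c_2$ and $c_3$. This is possible because the boundary orientations of $c_2$ and $c_3$ are opposite on $\partial\M_N$. The two annuli
\[ L=(c_1\times[0,1])\cup\gamma\cup(c_2\times[0,1])\qquad\text{and}\qquad L'=c_3\times[0,1] \]
now carry the suspensions of $\mathrm{id}*g*h$ and $h$. So there is a homeomorphism $\psi\colon L'\to L$ that preserves the foliations, their co-orientations and the direction of $\lambda$.

Let $V$ be the filling solid torus. Its meridian $\mu\lambda^n$ meets $\lambda$ once. Hence $V\cong L'\times[0,1]$, with $L'\times0=L'$, $L'\times1=L$ and $\partial L'\times[0,1]=A_+\cup A_-$. The induced homeomorphism $L'\to L$ is isotopic to $\psi$, so we may choose the product structure to induce $\psi$. Foliate $V$ by the products of the leaves of $L'$ with $[0,1]$. The foliations of $X$, $P\times[0,1]$ and $V$ fit together to give a co-oriented foliation of $\M_N(1,n)$.

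It remains to check tautness. Take a transverse arc in $X$ from $R_-$ to $R_+$, for example one across $\gamma$. Close it up by a path in $R_+$, an interval fiber of $P\times[0,1]$ and a path in $R_-$. This loop can be perturbed to a closed transversal that meets all the leaves met by the loop. So every leaf that meets $X$ or $P\times[0,1]$ meets a closed transversal. Every leaf in $V$ meets $L'\subset P\times[0,1]$, so the foliation is taut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $Z=\M_{S^3}(1,n_0)$ with $n_0$ large. By Lemmas \ref{cob}, \ref{hyp}, \ref{reps} and \ref{fol}, it is a hyperbolic integral homology sphere, homology cobordant to $S^3$, with a taut foliation and with no nontrivial representation in any of the three groups $G$. The group of a closed orientable atoroidal manifold with a taut foliation acts faithfully on the circle \cite{CaD}. Since $H_1(Z;\Z)=0$ and $H^2(Z;\Z)=0$, this action preserves orientation and lifts to the line. So $\pi_1(Z)$ is left-orderable.

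Let $N'$ be the connected sum of $N$ with $j\ge2$ copies of $Z$. Put $\M=\M_{N'}$ and $Y=\M(1,n)$ with $|n|\gg0$. By Lemmas \ref{cob} and \ref{hyp}, $Y$ is hyperbolic and is homology cobordant to $N'$, hence to $N$.

Let $f$ be the map $Y\to N'$ of Lemma \ref{cob} followed by the map $N'\to N$ that collapses the copies of $Z$. The first has property (a) by Lemma \ref{reps}. The second has it because $Z$ is a homology sphere with no nontrivial representation in $G$. This proves (a), and (b) follows from Lemma \ref{fol}.

The group of a closed orientable irreducible 3-manifold is left-orderable if it surjects onto a left-orderable group \cite[Theorem 1.1]{BRW}. As $\pi_1(Y)$ surjects onto $\pi_1(Z)$, we get (c).

Finally, $\pi_1(Y)$ surjects onto the free product of $j$ copies of $\pi_1(Z)$. So it acts on a tree without a global fixed point, and $Y$ is Haken. Its rank is at least $j$ by Grushko's theorem. Simplicial volume is additive under connected sum and does not increase under degree one maps \cite{Gromov}, so $\operatorname{vol}(Y)\ge j\operatorname{vol}(Z)$. Choosing $j$ large at the outset gives (d).
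\end{proof}

\end{document}
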